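\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\H{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\xo{\times_{\rm out}}
\def\xin{\times_{\rm in}}

\begin{document}
\title{The Bisognano-Wichmann property\\ and crossing symmetry\\ for arbitrary particle numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in a local net with a mass gap, the Bisognano-Wichmann property implies crossing symmetry at high energy for processes with any number of particles. For a dense set of wave packets, the amplitude for the collision of two clusters is the boundary value of a bounded analytic function of their relative rapidity, up to an error smaller than every inverse power of the energy. The opposite boundary value is the crossed amplitude. The Bisognano-Wichmann property is needed only on the states that are crossed, so it is automatic for scalar particles. Asymptotic completeness is not assumed. The proof rests on a bound for the propagation velocity of general states, which yields a collision theory for clusters that makes no reference to particles. As an application we obtain a Pomeranchuk theorem for wave packets, with no hypothesis on the real part of the amplitude.
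\end{abstract}

\section{Introduction}

In Algebraic Quantum Field Theory a model is given by a local Poincar\'e covariant net of von Neumann algebras $\cO\mapsto\A(\cO)$ with a vacuum vector $\Omega$. The Tomita-Takesaki theory attaches to the algebra of a wedge $W$ a modular operator $\Delta$ and a conjugation $J$. The \textbf{Bisognano-Wichmann property (B-W)} identifies the modular group with the boosts $e^{i\theta K}$ that preserve $W$:
\begin{equation}\label{eq:bw}
\Delta^{-it}=e^{2\pi itK}.
\end{equation}
It holds for Wightman fields \cite{BW}. Since it involves only the standard subspace $\overline{\A(W)_{sa}\Omega}$, it can be studied on each mass shell separately. Morinelli showed that on scalar representations, whatever their multiplicity, it follows from locality and covariance \cite{Mor}. Mund \cite{Mu}, and Dybalski and Morinelli \cite{DM}, used scattering theory to extend it from the one-particle space to asymptotically complete theories.

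Here we ask what this one-particle structure says about the interaction. By \eqref{eq:bw}, the Tomita operator $J\Delta^{1/2}$ continues the rapidity by $i\pi$ and replaces particles by antiparticles. This is the operation that appears in \textbf{crossing symmetry}, and Schroer proposed modular theory as the origin of that symmetry \cite{Sch}. The link is well understood for integrable models in $1+1$ dimensions \cite{Le} and for twisted Fock space algebras \cite{CL}. However, the temperate one-particle generators used in the first case are incompatible with particle production \cite{BBS}.

In general massive theories, crossing was proved for $2\to2$ amplitudes by Bros, Epstein and Glaser \cite{BEG}; see \cite{EGM} for local nets. Bros treated $2\to3$ amplitudes \cite{Br}. For arbitrary particle numbers there is a perturbative argument for planar diagrams \cite{Mi}, and a conjecture of Caron-Huot, Giroux, Hannesdottir and Mizera, which they proved at tree level \cite{CGHM}. According to this conjecture the continuation of an amplitude is in general an expectation value with mixed incoming and outgoing conditions. We do not know of a nonperturbative result for more than five particles.

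We prove such a result for all particle numbers. Let $\alpha,\beta$ be states of bounded energy, and let $\xi_\theta,\xi'_\theta$ be states $\xi,\xi'$ boosted to rapidity $\theta$. Each of the four may contain any number of particles. The direct and the crossed amplitude are
\begin{equation}\label{eq:T}
T(\theta)=\big(\xi_\theta\xo\alpha,\ \xi'_\theta\xin\beta\big),\qquad
T^\times(\theta)=\big((J\xi')_\theta\xin\alpha,\ (J\xi)_\theta\xo\beta\big),
\end{equation}
where $\xo$ and $\xin$ compose two clusters into an outgoing or an incoming state. The squared centre of mass energy $s$ is proportional to $e^\theta$. Theorem \ref{thm:main} states that, for a dense set of wave packets, \textbf{there is a bounded analytic function $F$ on the strip $0<\Im z<\pi$ with}
\[
F(\theta+i\pi)=T^\times(\theta),\qquad F(\theta)=T(\theta)+O(s^{-N})\quad\text{for every }N.
\]
The hypotheses are the usual axioms, a mass gap, and \eqref{eq:bw} on the vectors $\xi,\xi'$ alone. If these describe scalar particles, the last hypothesis holds by \cite{Mor}.

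The idea is that a strongly boosted operator of $\A(W)$ acts on a slow state as an outgoing field, whereas an operator of $\A(W)'$ acts as an incoming field. Crossing then follows because the two operators commute. This picture is familiar from heuristic treatments of out-of-time-order correlators \cite{SS} and underlies \cite{CGHM}. The difficulty lies in the mixed conditions. An outgoing particle has to be added to a state which is specified in the past, and whose future evolution is unknown.

We solve this problem by a \textbf{velocity bound} (Theorem \ref{thm:vel}). In the presence of a mass gap, a well localized state of bounded energy approaches the vacuum on the whole algebra of a wedge whose edge moves at a sufficiently large speed below that of light. This gives the products in \eqref{eq:T} for arbitrary states (Theorem \ref{thm:moller}). They resemble Buchholz's collision states of massless waves in two dimensions \cite{Bu}, and they extend the wedge-ordered Haag-Ruelle states of \cite{BBS,Du}. Propagation estimates of a different kind, for particle detectors, are found in \cite{DG}.

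The theorem is an asymptotic statement about wave packets. We do not prove the exact, pointwise continuation conjectured in \cite{CGHM}, and for four and five particles the results of \cite{BEG,Br} are stronger in this respect. The error is small enough to determine the relative phase of $T$ and $T^\times$ in any power law (Corollary \ref{cor:phase}).

Sect.~2 fixes the setting. The velocity bound is proved in Sect.~3, and the collision theory is constructed in Sect.~4. Sect.~5 contains the crossing theorem. In Sect.~6 we specialize it to single particles, and in Sect.~7 we derive two high energy theorems. Sect.~8 lists some open problems.

\section{Local nets with a mass gap}

Scalar products are linear in the second entry. We write $O(t^{-\infty})$ for a quantity that is $O(t^{-N})$ for every $N$ as $t\to\infty$.

\subsection{Standard subspaces}

Let $\N$ be a von Neumann algebra on $\H$ with a cyclic and separating unit vector $\Omega$. Then $H=\overline{\N_{sa}\Omega}$ is a standard subspace, and its \textbf{Tomita operator} $S_H=J\Delta^{1/2}$ is the closure of $X\Omega\mapsto X^*\Omega$, $X\in\N$. The commutant $\N'=J\N J$ corresponds to the symplectic complement $H'=JH$, and $S_{H'}=J\Delta^{-1/2}$. A unitary that fixes $\Omega$ and preserves $\N$ commutes with $\Delta$ and $J$. See \cite{BR,Lo} for these facts.

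Put $\omega=(\Omega,\cdot\,\Omega)$. The distance of a vector $\beta$ from the vacuum, as seen by $\N$, is
\[
d_\N(\beta)=\sup\big\{\,|(\beta,Z\beta)-\|\beta\|^2\omega(Z)|\ :\ Z\in\N,\ \|Z\|\le1\big\}.
\]

\begin{lemma}\label{lem:d}
Let $\beta\in\H$.
\begin{itemize}
\item[a.] $\|V\beta\|\le\|\beta\|\,\|V\Omega\|+d_\N(\beta)^{1/2}\|V\|$ for all $V\in\N$.
\item[b.] There is $V\in\N'$ with $\|V\|\le\|\beta\|$ and $\|\beta-V\Omega\|^2\le d_\N(\beta)$.
\end{itemize}
\end{lemma}
\begin{proof}
For a.\ take $Z=V^*V$. For b.\ let $\beta_0$ be the vector of the natural cone that induces the same functional on $\N$ as $\beta$. Then $\beta=V_0\beta_0$ for a partial isometry $V_0\in\N'$. By \cite[Theorem 2.5.31]{BR} we have $\|\beta_0-\|\beta\|\Omega\|^2\le d_\N(\beta)$. Take $V=\|\beta\|V_0$.
\end{proof}

\subsection{The Minkowski space and the wedge algebras}

Throughout, $\cO\mapsto\A(\cO)$ is an isotonic net of von Neumann algebras on the double cones of $\RR^{1+3}$, with the following properties.
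\begin{enumerate}
\item \textbf{Locality:} algebras of spacelike separated regions commute.
\item \textbf{Covariance:} the net is covariant under a continuous unitary representation $U$ of the Poincar\'e group, with $U(x)=e^{iP\cdot x}$.
\item \textbf{Vacuum:} there is an invariant unit vector $\Omega$, cyclic for every $\A(\cO)$.
\item \textbf{Mass gap:} on $\Omega^\perp$ the spectrum of $P$ lies in $\{p^2\ge m^2,\ p_0>0\}$, where $m>0$.
\end{enumerate}
We choose units with $m=1$, so that $P_0\ge1$ on $\Omega^\perp$. We use the null coordinates and momenta
\[
u=x^0+x^1,\qquad v=x^0-x^1,\qquad P_\pm=\tfrac12(P^0\pm P^1)\ge0 .
\]
The translations in the $(u,v)$-plane are $U(u,v)=e^{i(P_-u+P_+v)}$, and $P_0=P_++P_-$.

Let $W=\{u>0,\ v<0\}$, let $\M=\A(W)$ be generated by the local algebras in $W$, and put $\M(u,v)=U(u,v)\M U(u,v)^*$. Then
\begin{equation}\label{eq:iso}
\M(u_1,v_1)\subset\M(u_2,v_2)\qquad\text{if }u_1\ge u_2\text{ and }v_1\le v_2 .
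\end{equation}
The vacuum is cyclic and separating for these algebras. From now on $J$, $\Delta$ and $S_W=J\Delta^{1/2}$ refer to $(\M,\Omega)$, and $S_W^*=J\Delta^{-1/2}$ is the Tomita operator of $\M'$. Wedge duality is not assumed.

The boosts $e^{i\theta K}$ implement $(u,v)\mapsto(e^\theta u,e^{-\theta}v)$. They preserve $\M$, so they commute with $J$ and $\Delta$. We write
\[
\xi_\theta=e^{i\theta K}\xi,\qquad X_\theta=e^{i\theta K}Xe^{-i\theta K}.
\]
The passage from $\xi$ to $\xi_\theta$ multiplies the momenta $P_\pm$ by $e^{\pm\theta}$.

By the Borchers theorem \cite{Bo}, $\Delta^{-it}$ has the same commutation relations with translations as $e^{2\pi itK}$, and $J$ implements on translations the reflection $(u,v)\mapsto(-u,-v)$. In particular
\begin{equation}\label{eq:J}
JP_\pm J=P_\pm,\qquad J\M(u,v)J=\M(-u,-v)'.
\end{equation}

For $A\in B(\H)$ and a Schwartz function $h$ on $\RR^{1+3}$ put $A(h)=\int h(x)U(x)AU(x)^*dx$. With $\hat h(p)=\int h(x)e^{ip\cdot x}dx$ we have
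\begin{equation}\label{eq:smear}
A(h)\Omega=\hat h(P)A\Omega,\qquad A(h)^*\Omega=\overline{\hat h(-P)}\,A^*\Omega .
\end{equation}
We fix an increasing fundamental sequence $|h|_k$ of Schwartz seminorms.

\subsection{The Bisognano-Wichmann subspace}

As in \cite{Mor}, consider the one-parameter group $Z_W(t)=\Delta^{it}e^{2\pi itK}$. Let $\H_{BW}$ be the space of its fixed vectors. It is invariant under $J$, $\Delta^{it}$ and the boosts, and on it
\begin{equation}\label{eq:half}
\Delta^{\pm1/2}=e^{\mp\pi K}.
\end{equation}
The B-W property is the equality $\H_{BW}=\H$. It holds for nets generated by Wightman fields \cite{BW} and for the asymptotically complete massive theories of \cite{Mu}. The following case requires no further assumption on the net.

\begin{proposition}\label{prop:scalar}
Let $E$ be the spectral projection of the mass operator for a positive eigenvalue. If $U$ is a finite or infinite multiple of the scalar representation on $E\H$, then $E\H\subset\H_{BW}$.
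\end{proposition}
\begin{proof}
By the Borchers theorem $E$ commutes with the modular objects of every wedge, cf.\ \cite{DM}. Hence the subspaces $E\,\overline{\A(W_1)_{sa}\Omega}$, where $W_1$ runs through all wedges, form a local Poincar\'e covariant net of standard subspaces of $E\H$. Its modular groups are the restrictions of those of $\A$. By \cite[Theorem 4.4]{Mor}, every such net carrying a multiple of a scalar representation has the B-W property.
\end{proof}

\section{A velocity bound}

Put $\mu=1/2500$; we have not tried to optimize this number. The spaces of \textbf{left-moving} and \textbf{right-moving} states are the spectral subspaces
\[
\H_L=\{P_+<\mu\},\qquad \H_R=\{P_-<\mu\}.
\]
Both are invariant under $J$. Every state of bounded energy is left-moving in a suitable Lorentz frame. For $t\ge1$ consider the algebras
\[
\cR_t=\M(t,2t),\qquad \cL_t=\M(2t,t)' .
\]
The first belongs to a right wedge whose edge moves with velocity $-1/3$. The second is the commutant of the algebra of a right wedge whose edge moves with velocity $1/3$. By \eqref{eq:iso},
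\begin{equation}\label{eq:slack}
(\cR_{t'})'\subset\cL_t\qquad\text{for }t\le t'\le2t .
\end{equation}

\begin{theorem}\label{thm:vel}
There is a numerical constant $C$ such that, for all $t\ge1$, $\beta\in\H_L\cap D(P_0^2)$ and $Y\in\M(t/2,-t/2)'$,
\begin{equation}\label{eq:vel}
d_{\cR_t}(\beta)\le C\,\|\beta\|\,\big(t\,\varepsilon\,\|(1+P_0)^2\beta\|\big)^{1/2},
\end{equation}
where
\[
\varepsilon=\|\beta-Y\Omega\|+e^{-t/50}\big(\|\beta\|+6\|Y\|\big).
\]
The same bound holds for $d_{\cL_t}(\beta)$ if $\beta\in\H_R\cap D(P_0^2)$ and $Y\in\M(-t/2,t/2)$.
\end{theorem}

Locality alone says nothing here, because the edge of $\cR_t$ lies in the timelike future of the origin. The mass gap will provide exponential smallness in a spacelike configuration, much as in the cluster theorem \cite{Fr}. The bound on $P_+$ then allows us to continue analytically to the timelike configuration at a smaller exponential cost.

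\begin{proof}
The second statement follows from the first on exchanging $\M$ with $\M'$, $u$ with $v$, and $P_+$ with $P_-$; the proof uses only properties that are symmetric under this exchange. For the first statement it suffices to estimate $(\beta,Z\beta)$ for self-adjoint $Z\in\cR_t$ with $\|Z\|\le1$ and $\omega(Z)=0$. Put $Z(\tau)=e^{i\tau P_0}Ze^{-i\tau P_0}$ and, for $\nu\ge0$,
\[
L=\frac1{\sqrt{\pi t}}\int e^{-\tau^2/t}e^{i\nu\tau}Z(\tau)\,d\tau,\qquad\|L\|\le1 .
\]

\emph{Step 1: the spacelike configuration.}
Since $Z\Omega\perp\Omega$, the mass gap gives
\[
\|L\Omega\|=\|e^{-t(P_0+\nu)^2/4}Z\Omega\|\le e^{-t/4}.
\]
Let $L_0$ be the part of the integral with $|\tau|\le t/2$. Then $\|L-L_0\|\le e^{-t/4}$, so $\|L_0\Omega\|\le2e^{-t/4}$. Moreover $L_0\in\M(t/2,5t/2)$ by \eqref{eq:iso}. For $w\ge3t$ the operator $e^{iwP_+}Ye^{-iwP_+}$ lies in $\M(t/2,w-t/2)'$ and therefore commutes with $L_0$. Consequently the function
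\[
\Phi(z)=L\,e^{izP_+}Y\Omega,\qquad\Im z\ge0,
\]
satisfies $\|\Phi(w)\|\le3e^{-t/4}\|Y\|$ for real $w\ge3t$.

\emph{Step 2: analytic continuation.}
The function $\Phi$ is continuous, analytic for $\Im z>0$, and bounded by $\|Y\|$. At each point of the disc $|z-6it|\le3t$, the harmonic measure of the half-line $[3t,\infty)$ is at least $\pi^{-1}\arctan\frac12>\frac17$. By the two-constants theorem,
\[
\|\Phi(z)\|\le3e^{-t/28}\|Y\|\qquad\text{on this disc}.
\]
Let $n=\lceil t/50\rceil$. The Taylor polynomial of $\Phi$ of degree $n-1$ at $6it$, evaluated at $z=0$, equals $L\sigma(P_+)Y\Omega$, where
\[
\sigma(p)=e^{-6tp}\sum_{k<n}\frac{(6tp)^k}{k!}.
\]
By the Cauchy estimates its $k$-th term has norm at most $2^k\cdot3e^{-t/28}\|Y\|$. Since $\frac1{28}-\frac{\log2}{50}>\frac1{50}$, we get
\[
\|L\sigma(P_+)Y\Omega\|\le3\cdot2^ne^{-t/28}\|Y\|\le6e^{-t/50}\|Y\| .
\]
We have $0\le\sigma\le1$ on $[0,\infty)$. For $0\le p\le\mu$,
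\[
1-\sigma(p)\le\frac{(6t\mu)^n}{n!}\le(300\,e\mu)^n\le e^{-n}\le e^{-t/50}.
\]
Now write $\beta=(1-\sigma(P_+))\beta+\sigma(P_+)(\beta-Y\Omega)+\sigma(P_+)Y\Omega$. The last two estimates show that $\|L\beta\|\le\varepsilon$.

\emph{Step 3: summation over frequencies.}
Let $f(\tau)=(\beta,Z(\tau)\beta)$ and
\[
I(\nu)=\int e^{-\tau^2/t}f(\tau)e^{i\nu\tau}d\tau .
\]
By Step 2, $|I(\nu)|\le\sqrt{\pi t}\,\|\beta\|\varepsilon$ for $\nu\ge0$. As $f$ is real, this holds for all $\nu$. Put $b=\|(1+P_0)^2\beta\|$. The functions $f,f',f''$ are bounded by $4\|\beta\|b$, so two integrations by parts give $|I(\nu)|\le C_1\sqrt t\,\|\beta\|b/\nu^2$ with a numerical constant $C_1$. Hence
\[
|f(0)|\le\frac1{2\pi}\int|I(\nu)|\,d\nu\le C_2\sqrt t\,\|\beta\|\int\min\Big(\varepsilon,\frac b{\nu^2}\Big)d\nu=4C_2\|\beta\|(t\varepsilon b)^{1/2}.\qedhere
\]
\end{proof}

\begin{definition}
A vector $\beta\in D(P_0^2)$ is \textbf{regular} if there are families $Y_t\in\M(t,-t)'$ and $\widetilde Y_t\in\M(-t,t)$, with norms bounded by a polynomial in $t$, such that
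\[
\|\beta-Y_t\Omega\|+\|\beta-\widetilde Y_t\Omega\|=O(t^{-\infty}).
\]
\end{definition}

Regular vectors form a linear space that is invariant under translations and, by \eqref{eq:J}, under $J$. The algebra of the double cone of radius $t$ around the origin lies in both $\M(t,-t)'$ and $\M(-t,t)$. Hence $A(h)\Omega$ is regular whenever $A$ is a local operator and $h$ is a Schwartz function. Choosing the support of $\hat h$ suitably, we see that regular vectors are dense in $\H_L$ and in $\H_R$.

\begin{corollary}\label{cor:vel}
If $\xi\in\H_R$ is regular, then $d_{\cL_t}(\xi)=O(t^{-\infty})$. If $\beta\in\H_L$ is regular, then there are operators $V_t$, $t\ge1$, with
\begin{equation}\label{eq:V}
V_t\in(\cR_t)',\qquad\|V_t\|\le\|\beta\|,\qquad\|\beta-V_t\Omega\|=O(t^{-\infty}).
\end{equation}
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:vel}, and for the second statement also Lemma \ref{lem:d}.b.
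\end{proof}

Thus a left-moving state can be created from the vacuum at an arbitrarily late time, by an operator localized far to the left. No information about its particle content is needed.

\section{Collision theory for clusters}

\begin{theorem}\label{thm:moller}
There is a unique isometry
\[
\H_R\otimes\H_L\ni\xi\otimes\beta\longmapsto\xi\xo\beta\in\H
\]
with the following property. If $\xi$ and $\beta$ are regular, and $C_t\in\cL_t$ is a polynomially bounded family with $C_t\Omega\to\beta$, then
\begin{equation}\label{eq:lim}
\xi\xo\beta=\lim_{t\to\infty}C_t\,\xi .
\end{equation}
This isometry intertwines $U(x)\otimes U(x)$ with $U(x)$.
\end{theorem}
\begin{proof}
Let $\beta\in\H_L$ be regular and choose $V_t$ as in \eqref{eq:V}. For $t\le t'\le2t$, both $V_t$ and $V_{t'}$ lie in $\cL_t$ by \eqref{eq:slack}. Lemma \ref{lem:d}.a gives, for every $\xi\in\H_R$ and every $N$,
\begin{equation}\label{eq:cauchy}
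\|(V_{t'}-V_t)\xi\|\le C_Nt^{-N}\|\xi\|+2\|\beta\|\,d_{\cL_t}(\xi)^{1/2},
\end{equation}
where $C_N$ depends only on $N$ and the family $V_t$. If $\xi$ is regular, the right hand side is $O(t^{-\infty})$. Summing over dyadic values of $t$, we see that $V_t\xi$ converges. We define $\xi\xo\beta$ as the limit.

If $C_t$ is as in the statement, Lemma \ref{lem:d}.a applied to $C_t-V_t\in\cL_t$ shows that $(C_t-V_t)\xi\to0$. This proves \eqref{eq:lim}, which in turn implies bilinearity and uniqueness.

Let $\xi_1,\xi_2$ be regular, and let $V_{1,t},V_{2,t}$ belong to $\beta_1,\beta_2$. By polarization of the bound $d_{\cL_t}=O(t^{-\infty})$,
\[
(V_{1,t}\xi_1,V_{2,t}\xi_2)=(\xi_1,\xi_2)\,\omega(V_{1,t}^*V_{2,t})+o(1)\longrightarrow(\xi_1,\xi_2)(\beta_1,\beta_2).
\]
So the map extends to an isometry. Finally, for fixed $x$ and large $t$, the operator $U(x)V_tU(x)^*$ lies in $\cL_t$. Applying \eqref{eq:lim} to this family gives the intertwining property.
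\end{proof}

Since the $V_t$ are uniformly bounded, $V_t\xi\to\xi\xo\beta$ for all $\xi\in\H_R$. We define the incoming product by
\begin{equation}\label{eq:in}
\xi\xin\beta=J\big(J\xi\xo J\beta\big).
\end{equation}
By \eqref{eq:J} it is characterized as in \eqref{eq:lim}, with families $C_t\in\M(-2t,-t)$. These are localized at large negative times.

We check that the products agree with the usual ones when particles are present. Consider a Haag-Ruelle state of particles on isolated mass shells, with compact and pairwise disjoint velocity supports. It is the limit of $B_t\Omega$ as $t\to\pm\infty$, where $B_t$ is a product of time dependent creation operators. We use the following standard facts \cite{He,Ar}. The norm of $B_t$ is polynomially bounded, and the rate of convergence is $O(|t|^{-\infty})$. For any neighbourhood $\mathcal V$ of the set of vectors $p/p_0$, with $p$ in the momentum supports, $B_t$ is localized in $t\mathcal V$ up to a norm error $O(|t|^{-\infty})$. In particular such states are regular.

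\begin{proposition}\label{prop:HR}
Let $\xi=\lim B_t\Omega$ and $\beta=\lim C_t\Omega$ be outgoing states of this kind, whose total momentum supports lie in $\{p_-<\mu\}$ and $\{p_+<\mu\}$, respectively. Then $\xi\xo\beta=\lim C_tB_t\Omega$ is the outgoing Haag-Ruelle state of all their particles. The same holds for incoming states and $\xin$.
\end{proposition}
\begin{proof}
Each particle in $\beta$ has $p_+<\mu$ and $4p_+p_-\ge1$, hence $p_+/p_-<4\mu^2$. So $C_t$ is localized near $(u,v)=(0,2t)$, and up to $O(t^{-\infty})$ it lies in $\cL_t$. Since $C_tB_t\Omega=C_t\xi+O(t^{-\infty})$, the claim follows from \eqref{eq:lim}. The incoming case is the same.
\end{proof}

It is convenient to let the first factor be an arbitrary vector. We write $\xi\xo\beta$ for $(\Pi\xi)\xo\beta$, where $\Pi$ is the projection onto $\H_R$, and likewise for $\xin$. This is harmless at high energy, because $\|\xi_\theta-\Pi\xi_\theta\|\to0$ as $\theta\to+\infty$. The amplitudes \eqref{eq:T} are now defined for all $\xi,\xi'\in\H$ and $\alpha,\beta\in\H_L$. If $\xi,\alpha$ are outgoing and $\xi',\beta$ are incoming particle states, then $T(\theta)$ is the ordinary S-matrix element for $\xi'_\theta+\beta\to\xi_\theta+\alpha$.

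\section{Crossing symmetry}

We first show that boosted wedge operators act as asymptotic fields.

\begin{proposition}\label{prop:asy}
Let $\beta\in\H_L$ be regular. For every $N$ there are $C$ and $k$ with the following property. If $A\in\M$, $\|A\|\le1$, if $h$ is a Schwartz function supported in $\overline W$, and if $X=A(h)$, then
\[
\big\|X_\theta\,\beta-(X\Omega)_\theta\xo\beta\big\|\le C\,|h|_k\,e^{-N\theta},\qquad\theta\ge0 .
\]
The same holds with $\M'$, $-\overline W$ and $\xin$ in place of $\M$, $\overline W$ and $\xo$.
\end{proposition}
\begin{proof}
The second statement follows from the first by conjugation with $J$, using \eqref{eq:J} and \eqref{eq:in}. Put $\xi=X\Omega$ and $t_0=e^{\theta/2}$, and choose $V_t$ as in \eqref{eq:V}. We write $a\lesssim t^{-\infty}$ if for every $N$ there are $C,k$, independent of $A,h,\theta,t$, with $a\le C|h|_kt^{-N}$.

Split $X=X^0+X^1$, where $X^0$ is the part of the integral over $u\ge e^{-\theta/2}$. As $h$ vanishes to infinite order at $u=0$, we have $\|X^1\|\lesssim t_0^{-\infty}$. On the other hand $X^0_\theta\in\M(t_0,0)\subset\cR_{t_0}$, so $X^0_\theta$ commutes with $V_{t_0}$. Therefore
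\begin{equation}\label{eq:a1}
\|X_\theta\beta-V_{t_0}\xi_\theta\|\le\|X\|\,\|\beta-V_{t_0}\Omega\|+\|[X_\theta,V_{t_0}]\|\lesssim t_0^{-\infty}.
\end{equation}

Fix $\chi\in C_c^\infty(-\mu,\mu)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,\mu/2]$. Put $\eta=\chi(P_-)\xi_\theta\in\H_R$. Since $\|P_0^j\xi\|\le\|\partial_0^jh\|_{L^1}$ for all $j$,
\begin{equation}\label{eq:a2}
\|\Pi\xi_\theta-\eta\|\le\|\xi_\theta-\eta\|\le\big\|1_{\{P_-\ge\mu e^\theta/2\}}\,\xi\big\|\lesssim t_0^{-\infty}.
\end{equation}

We apply Theorem \ref{thm:vel} to $\eta$, for $t\ge t_0$. Write $\chi(P_-)=\int\check\chi(w)U(w,0)\,dw$ and take
\[
Y=\int_{|w|\le t/2}\check\chi(w)\,U(w,0)X_\theta U(w,0)^*\,dw\ \in\ \M(-t/2,t/2).
\]
Then $\|Y\|\le\|\check\chi\|_{L^1}\|X\|$ and $\|\eta-Y\Omega\|\lesssim t^{-\infty}$. Moreover
\[
\|(1+P_0)^2\eta\|\le e^{2\theta}\|(1+P_0)^2\xi\|\le t^4\|(1+P_0)^2\xi\| .
\]
So \eqref{eq:vel} yields $d_{\cL_t}(\eta)^{1/2}\lesssim t^{-\infty}$ for $t\ge t_0$. Summing \eqref{eq:cauchy} over $t=2^jt_0$, $j\ge0$, we obtain
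\begin{equation}\label{eq:a3}
\|V_{t_0}\eta-\eta\xo\beta\|\lesssim t_0^{-\infty}.
\end{equation}
The claim follows from \eqref{eq:a1}, \eqref{eq:a2} and \eqref{eq:a3}.
\end{proof}

The wave packets for which we obtain a rate are the following.

\begin{definition}\label{def:D}
$\D(W)$ is the linear span of the vectors $\xi\in D(S_W)$ for which there are $A\in\M$, constants $c_1,c_2>0$, and Schwartz functions $h_n$ supported in $\overline W$, such that as $n\to\infty$
\[
\|A(h_n)\Omega-\xi\|+\|A(h_n)^*\Omega-S_W\xi\|=O(e^{-c_1n}),\qquad|h_n|_k=O(e^{c_2n})\ \text{ for every }k.
\]
We put $\D(W')=J\D(W)$.
\end{definition}

It is important that $c_2$ does not depend on $k$. The space $\D(W)$ contains the vectors $A(h)\Omega$ of Proposition \ref{prop:asy}. These form a core for $S_W$, as one sees by letting $h$ approximate the delta function from inside $W$. In Sect.~\ref{sect:one} we show that $\D(W)$ also contains a dense set of one-particle states.

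The next proposition holds in every net with a mass gap.

\begin{proposition}\label{prop:mod}
Let $\alpha,\beta\in\H_L$, $\xi\in D(S_W)$ and $\xi'\in D(S_W^*)$. Then
\[
R(\theta)=\big(\xi_\theta\xo\alpha,\ \xi'_\theta\xin\beta\big)-\big((S_W^*\xi')_\theta\xin\alpha,\ (S_W\xi)_\theta\xo\beta\big)
\]
tends to zero as $\theta\to+\infty$. If $\alpha,\beta$ are regular, $\xi\in\D(W)$ and $\xi'\in\D(W')$, then $R(\theta)=O(e^{-N\theta})$ for every $N$.
\end{proposition}
\begin{proof}
Since the two products are isometric,
\begin{equation}\label{eq:graph}
|R(\theta)|\le\big(\|\xi\|\,\|\xi'\|+\|S_W\xi\|\,\|S_W^*\xi'\|\big)\|\alpha\|\,\|\beta\| .
\end{equation}
So the first statement follows from the second by approximation in the graph norms.

Let $\alpha,\beta$ be regular. Suppose first that $\xi=X\Omega$ and $\xi'=X'\Omega$, where $X=A(h)\in\M$ and $X'=A'(h')\in\M'$ are as in Proposition \ref{prop:asy}. The operators $X_\theta^*$ and $X'_\theta$ commute, hence
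\[
(X_\theta\alpha,\ X'_\theta\beta)=(X_\theta'^{\,*}\alpha,\ X_\theta^*\beta).
\]
We apply Proposition \ref{prop:asy} to each of these four vectors, and use $X^*\Omega=S_W\xi$ and $X'^*\Omega=S_W^*\xi'$. For every $N'$ we get constants $C,k$ with
\begin{equation}\label{eq:R}
|R(\theta)|\le C\,|h|_k|h'|_k\,e^{-N'\theta}.
\end{equation}

Now let $\xi$ and $J\xi'$ be vectors as in Definition \ref{def:D}. We may assume that they have the same constants $c_1,c_2$. Given $N$, put $n=\lceil N\theta/c_1\rceil$ and replace $\xi,\xi'$ by their $n$-th approximants. By \eqref{eq:graph} this changes $R(\theta)$ by $O(e^{-N\theta})$. For the approximants, \eqref{eq:R} gives the bound $O(e^{(2c_2N/c_1-N')\theta})$. It remains to choose $N'\ge N+2c_2N/c_1$.
\end{proof}

The B-W property turns this identity into an analytic continuation in the rapidity.

\begin{theorem}[Crossing]\label{thm:main}
Let $\A$ be a local net with a mass gap. Let $\alpha,\beta\in\H_L$, and let $\xi\in D(S_W)$ and $\xi'\in D(S_W^*)$ belong to $\H_{BW}$. Let $T$ and $T^\times$ be the amplitudes \eqref{eq:T}. There is a function $F$, bounded and continuous on the strip $0\le\Im z\le\pi$ and analytic in its interior, such that
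\[
F(\theta+i\pi)=T^\times(\theta)\quad(\theta\in\RR),\qquad F(\theta)-T(\theta)\to0\quad(\theta\to+\infty).
\]
If $\alpha,\beta$ are regular, $\xi\in\D(W)$ and $\xi'\in\D(W')$, then
\[
F(\theta)=T(\theta)+O(e^{-N\theta})\qquad\text{for every }N .
\]
\end{theorem}
\begin{proof}
By \eqref{eq:half}, $\xi\in D(e^{-\pi K})$ and $\xi'\in D(e^{\pi K})$. Hence the vectors $\xi_{\bar w}=e^{i\bar wK}\xi$ and $\xi'_w=e^{iwK}\xi'$ are defined, bounded and continuous for $-\pi\le\Im w\le0$. In the interior the first is antianalytic and the second is analytic. With $w=z-i\pi$ put
\[
F(z)=\big(J\xi'_w\xin\alpha,\ J\xi_{\bar w}\xo\beta\big).
\]
As $J$ is antilinear, $F$ is analytic. Since $J$ commutes with the boosts, $F(\theta+i\pi)=T^\times(\theta)$. For $z=\theta$ real, \eqref{eq:half} gives
\[
J\xi'_w=(Je^{\pi K}\xi')_\theta=(S_W^*\xi')_\theta,\qquad J\xi_{\bar w}=(Je^{-\pi K}\xi)_\theta=(S_W\xi)_\theta .
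\]
Thus $T(\theta)-F(\theta)=R(\theta)$, and Proposition \ref{prop:mod} applies.
\end{proof}

\begin{remark}
The following model case explains the form of the theorem. Suppose that $T(\theta)=\int g(\vartheta)k(\vartheta+\theta)d\vartheta$, where $g$ is the product of the rapidity wave functions $\bar\xi$ and $\xi'$, and that $T^\times$ has the same form with a kernel $k^\times$. Wedge localization makes $g$ analytic in the strip. The theorem then says that
\[
\int g(\vartheta)\,k(\vartheta+\theta)\,d\vartheta-\int g(\vartheta+i\pi)\,k^\times(\vartheta+\theta)\,d\vartheta
\]
is negligible. This is Cauchy's theorem for a function with boundary values $k$ and $k^\times$. A bound state pole at a fixed rapidity would contribute a residue proportional to a far tail of $g$, so an error term is to be expected.
\end{remark}

\begin{remark}
If $\alpha,\beta$ are one-particle states and $\xi,\xi'$ are as well, $\overline{T^\times}$ is the S-matrix element of the crossed process, as in \cite{BEG}. If $\alpha$ is an outgoing or $\beta$ an incoming state of several particles, $T^\times$ has the mixed boundary conditions predicted in \cite{CGHM}. When $\H_{BW}=\H$, the theorem also crosses clusters $\xi,\xi'$ of arbitrarily many particles.
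\end{remark}

\begin{remark}
In the proofs the boosts enter only through properties that they share with $\Delta^{-i\theta/2\pi}$. So in nets that violate the B-W property, such as those of \cite[Sect.~5]{Mor}, Theorem \ref{thm:main} holds on all of $\H$ once the rapidity $\theta$ is defined by the modular group.
\end{remark}

\section{The one-particle case}\label{sect:one}

Let $m_1>0$ be an isolated point of the spectrum of the mass operator, and let $E$ be its spectral projection. A bounded operator in $\M$ will in general create a mass continuum from the vacuum. We remove the continuum by a filter which preserves the localization in $W$. Write $P_\perp=(P^2,P^3)$ for the transverse momentum, and let $\vartheta=\frac12\log(P_+/P_-)$ be the rapidity operator on $\Omega^\perp$.

\begin{proposition}\label{prop:one}
For $A\in\M$, $\psi\in C_c^\infty(\RR^2)$ and $\vartheta_0\in\RR$, the vector
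\[
\xi=e^{-(\vartheta-\vartheta_0)^2}\,\psi(P_\perp)\,EA\Omega
\]
belongs to $\D(W)$. The span of these vectors is dense in $E\H$. If $E\H\subset\H_{BW}$, it is a core for the restriction of $S_W$ to $E\H$.
\end{proposition}
\begin{proof}
For $\Im p_-\ge0\ge\Im p_+$ and $p_\pm\ne0$, choose the logarithms with $\Im\log p_-\in[0,\pi]$ and $\Im\log p_+\in[-\pi,0]$. Put
\[
\ell(p)=\log p_++\log p_--\log\frac{m_1^2+|p_\perp|^2}4,\qquad\vartheta(p)=\tfrac12(\log p_+-\log p_-),
\]
and for $n\ge1$ define
\[
\hat h_n(p)=\psi(p_\perp)\exp\big(-n\,\ell(p)^2-(\vartheta(p)-\vartheta_0)^2\big),
\]
with $\hat h_n=0$ where $p_+p_-=0$. We have $|\Im\ell|\le\pi$ and $|\Im\vartheta|\le\pi$. Hence there are $c,C>0$, independent of $n$, such that on the support of $\psi$ the exponential is bounded by
\[
Ce^{\pi^2n}\exp\big(-c\log^2|p_+|-c\log^2|p_-|\big).
\]
Each derivative multiplies this bound by a polynomial in $n$, $|p_\pm|^{-1}$ and $|\log|p_\pm||$. So $\hat h_n$ is a Schwartz function for real $p$, and $|h_n|_k=O(e^{10n})$ for every $k$. The bound holds throughout $\Im p_-\ge0\ge\Im p_+$, and $\hat h_n$ is analytic in $p_\pm$ in the interior. By the Paley-Wiener theorem $h_n$ is supported in $\{u\ge0,\ v\le0\}=\overline W$.

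At a point $p\ne0$ of the spectrum with mass $M$,
\[
\ell(p)=\ell(-p)=\log\frac{M^2+|p_\perp|^2}{m_1^2+|p_\perp|^2}.
\]
This vanishes for $M=m_1$. For all other points of the spectrum with $\pm p_\perp\in\operatorname{supp}\psi$, its modulus is at least some $\ell_0>0$. Also $\hat h_n(0)=0$. By \eqref{eq:smear}, $A(h_n)\Omega$ converges to $\xi$ and $A(h_n)^*\Omega$ converges as well, both with an error $O(e^{-n\ell_0^2})$. As $S_W$ is closed, $\xi\in D(S_W)$ and the second limit is $S_W\xi$. Hence $\xi\in\D(W)$.

The span is dense because $\M\Omega$ is dense. It is invariant under the boosts. On $\H_{BW}$ these form the modular group, and a dense subspace of $D(\Delta^{1/2})$ invariant under $\Delta^{it}$ is a core for $\Delta^{1/2}$.
\end{proof}

Combining Propositions \ref{prop:scalar}, \ref{prop:HR} and \ref{prop:one} with Theorem \ref{thm:main}, we obtain a statement in which the B-W property no longer appears as a hypothesis.

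\begin{corollary}\label{cor:scalar}
Let $\A$ be any local net with a mass gap that has an isolated shell of scalar particles, of arbitrary multiplicity. Let $\xi$ and $J\xi'$ be one-particle wave packets as in Proposition \ref{prop:one}. Let $\alpha,\beta\in\H_L$ be regular, for instance Haag-Ruelle states as in Sect.~4 with any numbers of particles of any spins. Then $T$ and $T^\times$ are related by crossing as in Theorem \ref{thm:main}, with an error $O(e^{-N\theta})$ for every $N$.
\end{corollary}

The same conclusion holds for particles of any spin on whose mass shell the B-W property holds, in particular under the assumptions of \cite{BW} or \cite{Mu}.

\section{High energy theorems}

For unit vectors $\xi\in\H$ and $\alpha\in\H_L$ put
\[
\sigma_\theta(\xi,\alpha)=\|\xi_\theta\xo\alpha-\xi_\theta\xin\alpha\|^2 .
\]
For one-particle states this is the squared norm of the scattered wave in the collision of the two wave packets. The total cross section is obtained from this quantity by integration over the impact parameter. The vector $J\xi$ describes the antiparticles, with the same longitudinal momentum and transverse position.

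Pomeranchuk's theorem on the equality of total cross sections \cite{Po} needs a hypothesis on the real part of the forward amplitude. For fixed wave packets no such hypothesis is needed, and projectile and target may be arbitrary clusters.

\begin{corollary}
For all $\xi,\xi'\in\H_{BW}$ and $\alpha,\beta\in\H_L$,
\[
\lim_{\Theta\to\infty}\frac1\Theta\int_0^\Theta\big(T(\theta)-T^\times(\theta)\big)\,d\theta=0 .
\]
In particular $\sigma_\theta(\xi,\alpha)-\sigma_\theta(J\xi,\alpha)$ has mean value zero as $\theta\to+\infty$. If both terms have a limit, the limits are equal.
\end{corollary}
\begin{proof}
Both amplitudes are bounded by the product of the norms of the four vectors. So we may assume $\xi\in D(S_W)$ and $\xi'\in D(S_W^*)$. By Cauchy's theorem $\int_0^\Theta(F(\theta)-F(\theta+i\pi))\,d\theta$ is bounded in $\Theta$, and the first claim follows from Theorem \ref{thm:main}. For $\xi'=\xi$ and $\beta=\alpha$ we have
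\[
\sigma_\theta(\xi,\alpha)-\sigma_\theta(J\xi,\alpha)=-2\,\Re\big(T(\theta)-T^\times(\theta)\big),
\]
because $J$ commutes with $\Pi$.
\end{proof}

The rate of convergence gives the phase rule for power-like asymptotics, such as Regge behaviour, at every multiplicity. The argument is the one used for two-body amplitudes in \cite{LNT}.

\begin{corollary}\label{cor:phase}
Under the hypotheses of the last part of Theorem \ref{thm:main}, suppose that for some $a,c,c^\times,\lambda\in\CC$
\[
T(\theta)=a+(c+o(1))e^{\lambda\theta},\qquad T^\times(\theta)=a+(c^\times+o(1))e^{\lambda\theta}\qquad(\theta\to+\infty).
\]
Then $c^\times=e^{i\pi\lambda}c$.
\end{corollary}
\begin{proof}
On the half-strip $\Re z\ge0$, $0\le\Im z\le\pi$, the function $e^{-\lambda z}(F(z)-a)$ grows at most exponentially. By Theorem \ref{thm:main} it tends to $c$ along the lower edge and to $e^{-i\pi\lambda}c^\times$ along the upper edge. By the Phragm\'en-Lindel\"of theorem it is bounded, and then by Lindel\"of's theorem the two limits coincide \cite[Sect.~5.6]{Ti}.
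\end{proof}

\section{Outlook}

The main problem left open is the exact continuation of the unsmeared amplitudes outside a bounded set of energies, for more than five particles. The estimate of Theorem \ref{thm:vel} is exponential, apart from the term $\|\beta-Y\Omega\|$, and might be of use here. The loss to $O(t^{-\infty})$ comes from the smooth momentum cutoffs of the wave packets.

The mass gap is essential in Theorem \ref{thm:vel}, and we have no result for massless theories. We have also restricted ourselves to nets with ordinary locality, and have not treated Fermi fields or charges localized in spacelike cones. Finally, Theorem \ref{thm:moller} does not presuppose particles. It would be interesting to determine the range of its isometry, since this is a form of the problem of asymptotic completeness.

\end{document}
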